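\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uD}{\underline{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Representations of the Dunkl total angular momentum algebra\\ for an arbitrary reflection group}
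\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the finite-dimensional irreducible representations of the Dunkl total angular momentum algebra for every real reflection group, every dimension $N\ge3$ and every complex multiplicity function. They fall into three classes: those coming from Dunkl monogenics, continuous families attached to null lines, and finitely many exceptional sequences. We parametrize the first two classes. For $N\ge4$ only the first occurs, unless a parabolic subgroup of corank two or three has a finite-dimensional Cherednik module. For $N=3$, including the groups $A_3$, $B_3$ and $H_3$, we parametrize all irreducible representations by affine roots and decide which are unitary.
\end{abstract}

\section{Introduction}

A free Dirac particle in $N$ dimensions conserves the total angular momenta $x_i\partial_j-x_j\partial_i+\frac12e_ie_j$, which span $\mathfrak{so}(N)$. Rotation invariance is lost when the derivatives are replaced by the Dunkl operators \cite{Du} of a reflection group $W$ with multiplicity function $\kappa$. The total angular momenta survive in deformed form \cite{DOV2}, as elements of the Dunkl total angular momentum algebra $\cO$. We ask for the finite-dimensional irreducible representations of $\cO$.

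De Bie, Oste and Van der Jeugt \cite{DOV} treated $W=\mathrm S_3$ in three dimensions by means of ladder operators. The group $\Z_2^3$ leads to the Bannai--Ito algebra \cite{DGV}. All reducible root systems of rank three were settled in \cite{DLOV}, where the irreducible ones were left open. For two dihedral groups in dimension four, necessary conditions on the weights were found in \cite{DLO}. For general $W$ the generators \cite{Os} and the centre \cite{CDO} of $\cO$ are known. The orbital analogue $\cA$ of $\cO$ was studied in \cite{FH,BFH}, and its action on Dunkl harmonics for generic $\kappa$ in \cite{CD}. We know of no earlier classification for an irreducible group of rank at least three.

Our main result, Theorem~\ref{main}, holds for all $N\ge3$, all $W$ and all complex $\kappa$. It lists all irreducible representations apart from finitely many exceptional sequences, and it gives a necessary condition for these to occur. For $N\ge4$ and $\kappa$ outside an explicit set, every irreducible representation comes from Dunkl monogenics (Corollary~\ref{cor}). This applies to $\mathrm S_N$, the case proposed at the end of \cite{DOV}. For $N=3$, Theorem~\ref{three} gives the complete list and the unitarity conditions, without exceptions. For $N\ge4$ we reduce the exceptional sequences to finite-dimensional algebras, but we do not enumerate them.

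Instead of ladder operators inside one representation, we use the vector variable to pass from one representation to the next. A sequence of representations then becomes a graded module on the null cone. Our use of local cohomology on this module is modelled on Grothendieck's Lefschetz theorems \cite{SGA}, and the geometric picture is that of Etingof's Cherednik algebras on varieties \cite{Et}. In three dimensions we use the McKay correspondence as in \cite{CBH}.

Section~2 fixes notation and Section~3 relates $\cO$ to $\cA$. Section~4 contains the general theorem and Section~5 the three-dimensional case.

\section{The Dunkl Dirac operator}

Let $N\ge3$ and let $R\subset\mathbb R^N$ be a root system of unit vectors, of any rank, with reflection group $W$. Let $\kappa\colon R\to\C$ be $W$-invariant. The rational Cherednik algebra $H$ is generated by $W$, the commuting coordinates $x_i$ and the commuting Dunkl operators $y_i$, with
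\begin{equation}\label{rel}
[y_i,x_j]=\delta_{ij}+2\sum_{\alpha\in R_+}\kappa_\alpha\alpha_i\alpha_js_\alpha .
\end{equation}
For the filtration by degree, $\operatorname{gr}H=\C[x,y]\rtimes W$. Put
\[
\gamma=\sum_{\alpha\in R_+}\kappa_\alpha s_\alpha,\qquad h=\sum_ix_iy_i+\frac N2+\gamma,\qquad L_{ij}=x_iy_j-x_jy_i .
\]
Let $Cl$ be the complex Clifford algebra with $\{e_i,e_j\}=2\delta_{ij}$, and let $\Sp$ be an irreducible $Cl$-module. There are two choices of $\Sp$ for odd $N$ and one for even $N$. In $H\otimes Cl$ set
\[
\ux=\sum x_ie_i,\quad \uD=\sum y_ie_i,\quad t=\ux^2,\quad \Delta=\uD^2,\quad S=\tfrac12([\uD,\ux]-1).
\]
The elements $\ux,\uD$ generate $\mathfrak{osp}(1|2)$ \cite{OSS}, and $t,h,\Delta$ span $\mathfrak{sl}_2$. The Scasimir element $S$ anticommutes with $\ux$ and $\uD$, and
\begin{gather}
\ux\,\uD=h-S-\tfrac12,\qquad \uD\,\ux=h+S+\tfrac12,\qquad [\uD,t]=2\ux,\label{osp}\\
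T:=S-\tfrac12=\tfrac N2-1+\gamma-\sum_{i<j}L_{ij}e_ie_j,\label{T}\\
\Omega:=T^2=(h-1)^2-t\Delta=(h+1)^2-\Delta t.\label{Om}
\end{gather}
We often use $2x_i=\{\ux,e_i\}$ and $2y_i=\{\uD,e_i\}$.

For an irreducible representation $\tau$ of $W$, let $\gamma_\tau$ be the value of $\gamma$ and put $\mu_\tau=N/2-1+\gamma_\tau$. Let $L(\tau)$ be the simple quotient of the standard module $\C[x]\otimes\tau$. On its part of degree $k$, $h$ acts by $\mu_\tau+k+1$. Let $d(\tau)$ be its Krull dimension over $\C[x]$ and $I_\tau$ its annihilator in $H$. We use the following results.
\begin{itemize}
\item[(F1)] A finitely generated $H$-module on which the $y_i$ are locally nilpotent has finite length, with composition factors $L(\tau)$ \cite{GGOR}.
\item[(F2)] The support of $L(\tau)$ is $WV'$, where $V'\subset\C^N$ is the fixed space of a parabolic subgroup. The subgroups that occur are those whose Cherednik algebra, on the span of their roots, has a nonzero finite-dimensional module \cite[\S3]{BE}.
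\item[(F3)] The annihilator of a simple $H$-module $K$ is some $I_\tau$. Its associated variety is $W(V'\times V')$, with $V'$ as in (F2) \cite{Gi}. The dimension of this variety is at most twice the Gelfand--Kirillov dimension of $K$ \cite[Theorems 1.1 and 1.3]{Lo}.
\end{itemize}

Write $\cP_k$ for the polynomials of degree $k$ and $\m=(x_1,\dots,x_N)$. Elements of $\C[x]^W$ act locally nilpotently on $H$ by commutators. Hence they can be inverted in $H$-modules, and the torsion of an $H$-module with respect to a $W$-stable ideal of $\C[x]$ is a submodule.

\section{The symmetry algebra}

Let $\cA$ be the centralizer of $t$ and $\Delta$ in $H$. It is generated by $W$ and the $L_{ij}$, and $\operatorname{gr}\cA=\C[x,y]^{\mathrm{SL}_2}\rtimes W$ \cite{FH,BFH}. The element $\Omega$ is central in $\cB=\cA\otimes Cl$.

Let $a\mapsto\bar a$ be the automorphism of $H\otimes Cl$ that fixes $H$ and sends $e_i$ to $-e_i$. The Dunkl total angular momentum algebra is
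\[
\cO=\{a\in H\otimes Cl:\ \ux a=\bar a\ux,\ \uD a=\bar a\uD\}\subset\cB .
\]
It is generated by the elements $G_\alpha=s_\alpha\sum_i\alpha_ie_i$ and the two- and three-index symmetries $O_{ij},O_{ijk}$ \cite{Os}. For $\mathrm S_3$ it is the algebra $\cO\mathrm St_3$ of \cite{DOV}.

Let $\iota$ be a multiple of $e_1\cdots e_N$ with $\iota^2=1$. Then $\ux\iota=-\bar\iota\ux$ and $\uD\iota=-\bar\iota\uD$, so $S\iota\in\cO$. We work with $\hO=\cO\oplus\iota\cO$, in which $S$ is central. We write $\Lambda$ for the value of $S$ on an irreducible module. The algebra $\hO$ has an involution $\sharp$ defined by $\ux a=a^\sharp\ux$, and an involution $\theta$ that fixes $\cO$ and negates $\iota$. Both send $S$ to $-S$.

Nothing is lost in passing to $\hO$. By Clifford theory, every finite-dimensional irreducible $\cO$-module comes from exactly one pair $\{M,M^\theta\}$ of irreducible $\hO$-modules. The restriction of $M$ is irreducible unless $M\cong M^\theta$. In that case $\Lambda=0$ and it splits into two inequivalent irreducible modules. Twisting by $\theta$, we may also assume $\Lambda\ne\frac12$.

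\begin{prop}\label{corner}
Let $\mu\ne0$, $\cB_\mu=\cB/(\Omega-\mu^2)$ and $\ep=(T+\mu)/2\mu\in\cB_\mu$. Then $\ep$ is idempotent, and $a\mapsto a\ep$ induces an isomorphism $\hO/(T-\mu)\cong\ep\cB_\mu\ep$. Moreover $\cB_\mu\ep=Cl\cdot\ep\cB_\mu\ep$.
\end{prop}
\begin{proof}
Idempotence follows from $T^2=\mu^2$. We use Oste's projection \cite{Os} of $\cB$ onto $\cO$,
\[
P(b)=b-\tfrac12(\uD\,\ux\,b-\uD\,\bar b\,\ux+\ux\,\bar b\,\uD-b\,\ux\,\uD).
\]
Let $\mathcal C$ be the centralizer of $T$ in $\cB$. For $b\in\mathcal C$, \eqref{osp} gives $P(b)=-Tb+\frac12(\uD\bar b\ux-\ux\bar b\uD)$. Hence $P(b)+\iota P(\iota b)=-2Tb$, and $T\mathcal C\subset\hO\subset\mathcal C$.

For $b\in\cB$ the element $c=Tb+bT$ lies in $\mathcal C$, and $Tc\,\ep=2\mu^2\ep b\ep$. So the map is onto. Suppose $a\in\hO$ and $a\ep=0$. The symbol of $T^2-\mu^2$ is a nonzero polynomial, so $T\pm\mu$ are not zero divisors in $\cB$. It follows that $a=b(T-\mu)$ with $b\in\mathcal C$. Then $Ta$ lies in $\hO(T-\mu)$, and so does $\mu a$.

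The space $Cl\cdot\ep\cB_\mu\ep$ is stable under $Cl$ and the $G_\alpha$. It is stable under $T$, because $Tb\ep=-\mu b\ep+(Tb+bT)\ep$ for $b\in Cl$. These elements generate $\cB$, since $L_{ij}e_ie_j$ is a linear combination of conjugates of $T$ by Clifford monomials.
\end{proof}

For an $\cA$-module $U$ on which $\Omega=\mu^2\ne0$, with $\mu$ chosen, let $U^\pm$ be the eigenspace of $T$ on $U\otimes\Sp$ with eigenvalue $\pm\mu$.

\begin{defi}
A \emph{marked module} is a pair $(U,\mu)$, where $\mu\ne0$ and $U$ is a finite-dimensional irreducible $\cA$-module on which $\Omega=\mu^2$. We call $(U',\mu+1)$ its \emph{successor} if $(U')^-\cong(U^+)^\sharp\ne0$. A \emph{chain} is a maximal sequence of successors. A \emph{ray} is a chain without a last term.
\end{defi}

The elements $1$ and $e_ie_j$ $(i<j)$ act independently on $\Sp$. So by \eqref{T}, $U^-=0$ exactly for the pairs $(\tau,\mu_\tau)$, where the $L_{ij}$ act on $\tau$ by zero. Likewise $U^+=0$ exactly for the pairs $(\tau,-\mu_\tau)$. Proposition~\ref{corner} and the usual correspondence for an idempotent give:

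\begin{coro}\label{bij}
The finite-dimensional irreducible $\hO$-modules with $\Lambda\ne\frac12$ are the modules $U^+$, without repetition. Here $(U,\mu)$ runs through the marked modules other than the $(\tau,-\mu_\tau)$, $\Sp$ runs through the spinor modules, and $\Lambda=\mu+\frac12$.
\end{coro}

For odd $N$, twisting by $\sharp$ does not change $\Sp$, as $\iota^\sharp=\iota$. The two spinor modules are exchanged by $a\mapsto\bar a$, so the chains do not depend on $\Sp$. Every marked module therefore lies in exactly one chain. A chain can begin only at some $(\tau,\mu_\tau)$ or at $\mu=1$. It can end only at some $(\tau,-\mu_\tau)$ or at $\mu=-1$. Negating all marks reverses a chain.

\section{Representations}

By Corollary~\ref{bij} it suffices to find the chains up to reversal. Let $\cH_k(\tau)$ be the kernel of $\Delta$ in degree $k$ of $L(\tau)$, and let $\cM_k(\tau)$ be the kernel of $\uD$ in degree $k$ of $L(\tau)\otimes\Sp$. These are the Dunkl harmonics and monogenics.

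Let $\ell\subset\C^N$ be a line on which $t=0$. Let $W_\ell$ be its stabilizer and $R_\ell$ the set of roots orthogonal to it. The line and its conjugate span a complexified real plane. Choose coordinates $z,\zeta$ on this plane and $x'$ on its orthogonal complement, such that $t=z\zeta+x'^2$ and $\ell=\{\zeta=x'=0\}$. The group $W_\ell$ acts on $z$ by a character $\chi$. Let $H_\ell$ be the Cherednik algebra of $W_\ell$ in the $N-2$ variables $x'$, where only the roots in $R_\ell$ are kept in \eqref{rel}.

\begin{defi}
A \emph{null datum} is a triple $(\ell,F,\nu)$, where $F$ is a finite-dimensional irreducible $H_\ell$-module and $\nu\in\C$. Equivalence of data is generated by $W$-conjugation and $(\ell,F,\nu)\sim(\ell,F\otimes\chi,\nu+1)$.
\end{defi}

By (F2), null data exist if and only if $d(\tau)=2$ for some $\tau$.

\begin{theo}\label{main}
Let $N\ge3$, and let $W$ and $\kappa$ be arbitrary. For $\mu_\tau\ne0$, the chain beginning at $(\tau,\mu_\tau)$ consists of the nonzero $(\cH_k(\tau),\mu_\tau+k)$ with $0\notin\{\mu_\tau,\dots,\mu_\tau+k\}$. For these, $\cH_k(\tau)^+=\cM_k(\tau)$. Up to reversal, every chain is one of these or is a ray. The rays form three disjoint classes.
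\begin{itemize}
\item[(a)] One ray for each $\tau$ with $d(\tau)\ge3$. Its terms are $(\cH_k(\tau),\mu_\tau+k)$ for large $k$. It begins at $\mu=1$ if $\mu_\tau\in\Z_{\le0}$, and at $(\tau,\mu_\tau)$ otherwise.
\item[(b)] One ray for each equivalence class of null data. Its terms eventually have dimension $[W:W_\ell]\dim F$.
\item[(c)] Finitely many further rays, in which the dimension grows linearly. Each begins at some $(U,1)$, where $U$ is a module over
\[
\mathcal F_\tau=\cA/\big(\cA\cap(I_\tau+Ht+H\Delta)\big)
\]
for some $\tau$ with $d(\tau)=3$. These algebras are finite-dimensional.
\end{itemize}
\end{theo}

Class (c) only concerns $\Lambda\in\frac12+\Z$. For all other $\Lambda$ the list is complete as it stands. The proof also constructs every term of the rays (a) and (b).

\begin{coro}\label{cor}
Let $N\ge4$.
\begin{itemize}
\item[(i)] If no $d(\tau)$ equals $2$ or $3$, classes (b) and (c) are empty. For $\mathrm S_N$ acting on $\mathbb R^N$ this holds unless $\kappa$ is a non-integral rational number with denominator $N-1$, $N-2$, $N/2$, $(N-1)/2$ or $N/3$.
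\item[(ii)] Suppose that no difference $\gamma_\tau-\gamma_\sigma$ is a nonzero integer. Then the finite-dimensional irreducible $\cO$-modules are the $\cM_k(\tau)$, for all $k\ge0$, $\tau$ and $\Sp$, without repetition. Their dimensions are $\binom{k+N-2}{k}\dim\tau\dim\Sp$.
\end{itemize}
\end{coro}
\begin{proof}
The first claim is immediate. For $\mathrm S_N$, the nontrivial subgroups in (F2) are the $\mathrm S_m^j$ with $jm\le N$, where $m\ge2$ is the denominator of $\kappa$ \cite{BEG}. Solving $N-j(m-1)\in\{2,3\}$ gives (i). In (ii) the standard modules have no singular vectors of positive degree, so they are simple and $d(\tau)=N$. Also $\mu_\tau\notin\frac12\Z_{\le0}$, since $\gamma_{\tau\otimes\det}=-\gamma_\tau$. So the chains are the rays beginning at the $(\tau,\mu_\tau)$ and their reversals, and $\Lambda\notin\{0,\pm\frac12\}$. The reversals give the $\theta$-twists of the $\cM_k(\tau)$.
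\end{proof}

We first prove the opening statements of the theorem. For $v\in\cM_l(\tau)$,
\[
\uD\,\ux^{2i}v=2i\,\ux^{2i-1}v,\qquad \uD\,\ux^{2i+1}v=2(\mu_\tau+l+i+1)\,\ux^{2i}v .
\]
Suppose $0\notin\{\mu_\tau,\dots,\mu_\tau+k\}$. By induction on the degree, the part of $L(\tau)\otimes\Sp$ of degree $k$ is $\bigoplus_j\ux^j\cM_{k-j}$. Hence $\cH_k^+=\cM_k$ and $\cH_k^-=\ux\cM_{k-1}\cong(\cH_{k-1}^+)^\sharp$.

Assume that $k\ge1$ and that $\cH_{k-1}$ is irreducible or zero. Let $U\subset\cH_k$ be a nonzero submodule. If $U^-=0$, then $\uD$ kills $U\otimes\Sp$ and all $y_i$ kill $U$, which is impossible in $L(\tau)$. So $U^-=\ux\cM_{k-1}$. Modulo $t$, this is the image under $\ux$ of the whole part of degree $k-1$. Thus $U$ maps onto the part of $L(\tau)/tL(\tau)$ of degree $k$, and $U=\cH_k$. This describes the chain of $\tau$. A finite chain cannot both begin at $\mu=1$ and end at $\mu=-1$, so it or its reversal begins at some $(\tau,\mu_\tau)$.

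To study rays we attach $H$-modules to them. Call an $H$-module $K$ \emph{conical} if $t$ is locally nilpotent and $h$ is diagonalizable, with eigenvalues in one coset of $\Z$. Write $K_\lambda$ for the eigenspaces of $h$, and put
\[
K[\mu]=\{v\in K_{\mu-1}:tv=0\},\qquad K^t=\bigoplus_\mu K[\mu].
\]
Then $K^t$ is a graded $\C[x]$-module, and $K[\mu]$ is an $\cA$-module with $\Omega=\mu^2$. ``Large $\mu$'' means large real part within the coset.

Call $\mu$ \emph{admissible} if $\mu\notin\Z_{\le0}$. All marks in a ray are admissible. Filter $K_{\mu-1}$ by the kernels of the powers of $t$. By \eqref{Om}, $\Omega$ acts on the successive quotients by $(\mu+2j)^2$, $j\ge0$. For admissible $\mu$ this gives
\[
K_{\mu-1}=K[\mu]\oplus\Delta K_{\mu+1},
\]
where $K[\mu]$ is the generalized $\mu^2$-eigenspace of $\Omega$. Hence $K\mapsto K[\mu]$ is exact. Let $\pi$ denote the projection onto $K[\mu]$; it commutes with $\cA$.

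\begin{lemm}\label{step}
Let $K$ be conical, $\mu$ admissible and $U\subset K[\mu]$ an $\cA$-submodule.
\begin{itemize}
\item[(i)] $\ux$ kills $K[\mu]^-$ and maps $K[\mu]^+$ bijectively onto $K[\mu+1]^-$.
\item[(ii)] $(HU)[\mu+k]=\cP_kU$ for all $k\ge0$.
\item[(iii)] If $U$ is finite-dimensional and irreducible and $\mu$ is large, then $\cP_1U$ is irreducible or zero.
\end{itemize}
\end{lemm}
\begin{proof}
(i) The eigenvalues of $S$ are $\frac12\pm\mu$ on the source and $\frac12\pm(\mu+1)$ on the target, and $\ux$ changes their sign. So $\ux K[\mu]^-=0$ and $\ux K[\mu]^+\subset K[\mu+1]^-$. On $K[\mu]^+$ we have $\uD\,\ux=2\mu$. If $v\in K[\mu+1]^-$, then $\ux v=0$. So $t\uD v=0$ and $\ux\,\uD v=2\mu v$ by \eqref{osp}.

(ii) The space $U_1=\cP_1U$ is an $\cA$-submodule, and $U_1\otimes\Sp=Cl\cdot\ux U^+$. Proposition~\ref{corner} gives $U_1^-=\ux U^+$. The map $\pi\uD$ sends $U_1^-$ into $U^+$, and it kills $U_1^+$ by the same comparison of eigenvalues. Hence $\pi y_iU_1\subset U$. Also $\pi y_i=\pi y_i\pi$, since $y_i$ commutes with $\Delta$. Now apply $\pi$ to $HU=\C[y]\,\C[x]U$.

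(iii) A submodule $U'\subset U_1$ with $(U')^-\ne0$ contains the irreducible module $\ux U^+$ in $U'\otimes\Sp$, so it equals $U_1$. A nonzero one with $(U')^-=0$ forces $\mu+1=\mu_\tau$ for some $\tau$.
\end{proof}

\begin{lemm}\label{simple}
Let $(U,\mu)$ be marked, with $\mu$ admissible. There is a unique simple conical module $K$ with $K[\mu]\cong U$. It is a quotient of every conical module generated by a copy of $U$ in its part $[\mu]$. Every term of the chain of $(U,\mu)$ has the form $(K[\mu'],\mu')$.
\end{lemm}
\begin{proof}
Let $I=Ht+H(h-\mu+1)$ and $Z=H/I$. This is a conical module with a commuting right action of $\cA$. Lemma~\ref{step}(ii) gives $Z[\mu]=\cA/(\cA\cap I)$. We claim that $\cA\cap I=(\Omega-\mu^2)\cA$.

Right multiplication by $h-\mu+1$ acts on $H/Ht$ with injective symbol, so $\operatorname{gr}I=(x^2,x\cdot y)$. The symbol of $a\in\cA\cap I$ is therefore $\mathrm{SL}_2$-invariant and vanishes where $x^2=x\cdot y=0$. So it vanishes wherever the Gram matrix of $x,y$ is singular. It is then divisible by the squarefree polynomial $(x\cdot y)^2-x^2y^2$, the symbol of $\Omega$. The claim follows by induction on the degree.

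Thus $Z\otimes_\cA U$ has part $[\mu]$ equal to $U$, and it is universal for the stated property. Its proper submodules have zero part $[\mu]$. By exactness it has a unique simple quotient $K$, and $K[\mu]=U$. By Lemma~\ref{step}(ii), each admissible $K[\mu']$ is irreducible or zero. Part (i) of that lemma and Proposition~\ref{corner} identify the successors and predecessors.
\end{proof}

Call a conical module \emph{tame} if it has no $\m$-torsion and, for large $\mu$, $K[\mu]$ is finite-dimensional with $\cP_1K[\mu]=K[\mu+1]$.

\begin{lemm}\label{tame}
Let $K$ be tame. Some linear form $\xi$ is injective on $K^t$, so $\dim K[\mu]$ is finite and non-decreasing. If $K[\mu]$ is irreducible for large $\mu$, these modules lie in a ray. Each term $(U,\mu)$ of this ray is the unique irreducible submodule of $K[\mu]$.
\end{lemm}
\begin{proof}
A tail of $K^t$ is finitely generated without $\m$-torsion, so a general $\xi$ is injective on it. If $\xi v=0$ for some $v\in K[\mu]$, then $\cP_kv=0$ for large $k$, so $v=0$.

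Lemma~\ref{step}(i) gives the ray. Let $K_1=H\cdot K[\mu+k]$ with $k$ large. By Lemma~\ref{simple}, $K_1[\mu]$ maps onto $U$. If $U'\subset K[\mu]$ is irreducible, then $\cP_kU'=K[\mu+k]$. Hence $K_1[\mu]\subset(HU')[\mu]=U'$, and $U'=K_1[\mu]\cong U$.
\end{proof}

The simple module $K$ of a ray is tame. Indeed $\cP_1K[\mu]\ne0$ along the ray, so $\cP_1K[\mu]=K[\mu+1]$ and the $\m$-torsion is a proper submodule. Thus $\dim K[\mu]$ is eventually a polynomial in $\mu$. We write its degree as $d-2$, so that $d\ge2$.

\subsection{Case (a)}

Filter $L(\tau)_{\mu-1}$ by the kernels of the powers of $\Delta$. This shows that $\mu^2$ is not an eigenvalue of $\Omega$ on it when $\mu$ is large. By \eqref{Om}, we then have
\begin{equation}\label{fis}
L(\tau)_{\mu+1}=\cH_k(\tau)\oplus tL(\tau)_{\mu-1},\qquad\mu=\mu_\tau+k,
\end{equation}
and $\cH_k(\tau)$ is the generalized $\mu^2$-eigenspace of $\Omega$. Its dimension is eventually a polynomial of degree $d(\tau)-2$, or zero if $d(\tau)\le1$.

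We recall a consequence of local duality \cite{BS}. For a finitely generated graded $\C[x]$-module $E$, the graded dual of $H^i_\m(E)$ is finitely generated of Krull dimension at most $i$. Equality holds exactly when $E$ has an associated prime of dimension $i$. We compute $H^i_\m$ by the \v Cech complex on basic invariants of $W$. It is then a functor on $H$-modules, and also on modules over the subalgebra generated by $\cA$ and $\C[x]$.

\begin{lemm}\label{ass}
If $L=L(\tau)$ and $d(\tau)\ge3$, then $t$ is injective on $L$, and $L/tL$ has no associated prime of dimension one.
\end{lemm}
\begin{proof}
As $L$ is simple, all its associated primes have dimension $d(\tau)$. By (F2), none contains $t$. So $H^1_\m(L)$ is finite-dimensional. The conical module $E=H^2_\m(L)$ has weights bounded above, and $\dim E_\lambda$ is constant for $\lambda\ll0$.

The eigenvalues of $\Omega$ on $E_\lambda$ have the form $(\lambda+1+2j)^2$ with $j\ge0$ and $E_{\lambda+2j}\ne0$. For $\lambda\ll0$ none equals $(\lambda-1)^2$. So $t\Delta$ is invertible on $E_\lambda$, and $t\colon E_{\lambda-2}\to E_\lambda$ is onto, hence bijective. The exact sequence $H^1_\m(L)\to H^1_\m(L/tL)\to E\xrightarrow{t}E$ shows that $H^1_\m(L/tL)$ is finite-dimensional.
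\end{proof}

\begin{prop}\label{exist}
If $d(\tau)\ge3$, the modules $\cH_k(\tau)$ with large $k$ are irreducible and lie in one ray. Different $\tau$ give different rays.
\end{prop}
\begin{proof}
Let $L$ be either $L(\tau)$ or $L(\tau)\oplus L(\sigma)$, where $\sigma\ne\tau$, $d(\sigma)\ge3$ and $\mu_\sigma-\mu_\tau\in\Z$. The module $K=L[t^{-1}]/L$ is conical, with $K^t\cong L/tL$. For large $\mu$, \eqref{fis} identifies $K[\mu]$ with the harmonics in $L_{\mu+1}$.

Fix a large $\mu_0$ and an irreducible $U\subset K[\mu_0]$. The $\m$-torsion of $L/tL$ is finite-dimensional, so the modules $U_k=\cP_kU$ are nonzero. They are irreducible by Lemma~\ref{step}(iii), and $\dim U_k\to\infty$ by Lemma~\ref{ass}. Define $Y\subset K$ by letting $Y/HU$ be the $\m$-torsion of $K/HU$. Then $K/Y$ is tame. A tail of $(K/HU)^t$ is finitely generated, so $Y[\mu_0+k]=U_k$ for large $k$.

Let $\mu$ be large, and let $v\in L_{\mu+1}$ be harmonic with $t^{-1}v\in Y$. We have
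\[
\Delta(t^{-n}v)=4n(n-\mu)\,t^{-n-1}v .
\]
If $\mu\notin\Z$, all $t^{-n}v$ lie in $Y$. If $\mu\in\Z$, this holds for $n\le\mu$, so $t^{-\mu-1}v$ defines an element of $(K/Y)[-\mu]$. By Lemma~\ref{tame} the dimension of that space is bounded, while $\dim U_k\to\infty$. So the element vanishes for some $v\ne0$, and again all $t^{-n}v$ lie in $Y$.

Thus $L'=\{v\in L:t^{-n}v\in Y\text{ for all }n\}$ is nonzero. It is an $H$-submodule, because $t^{-n}y_i=y_it^{-n}+2nx_it^{-n-1}$. So it contains a simple summand of $L$. For large $k$, $U_k$ then contains the harmonics of that summand, and hence equals them.

For $L=L(\tau)$ this proves irreducibility, and Lemma~\ref{step}(i) gives the ray. If the rays of $\tau$ and $\sigma$ agreed, we could take for $U$ the graph of an isomorphism. Every $U_k$ would then project nontrivially to both summands, a contradiction.
\end{proof}

By Lemma~\ref{tame}, the term of this ray with mark $\mu$ is the unique irreducible submodule in weight $\mu+1$ of $L(\tau)/tL(\tau)$ modulo its $\m$-torsion. If $\mu_\tau\notin\Z_{\le0}$, the ray is the chain of $\tau$. Otherwise it begins at $\mu=1$, since a first term $(\sigma,\mu_\sigma)$ would make it the ray of $\sigma\ne\tau$.

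\begin{prop}\label{lef}
Consider a ray with $d\ge3$ that is not of class (a), and let $K$ be its simple module. Then the ray begins at $\mu=1$, $K$ is locally finite over $\mathfrak{sl}_2$, and $d=3$.
\end{prop}
\begin{proof}
Suppose there is no first term. By Lemma~\ref{tame}, $K[\mu+1]=\xi K[\mu]$ for some $\mu$. Then $K[\mu+k]=\cP_kK[\mu]=\xi^kK[\mu]$ for all $k$, so $d=2$. A first term $(\tau,\mu_\tau)$ would give class (a). Hence the ray begins at $\mu=1$.

By \eqref{Om}, $\Delta^\mu$ maps $K[\mu]$ into $K[-\mu]$. The dimension of the first space is unbounded and that of the second is bounded. So $\Delta$ has a kernel, and it is locally nilpotent because $K$ is simple. Thus $K$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules, and $(K/tK)_{1-\mu}\cong K[\mu]$. In particular $K/tK$ is $\m$-torsion.

Since $K$ has no $\m$-torsion, the sequence $0\to tK\to K\to K/tK\to0$ embeds $K[\mu]$ in $H^1_\m(tK)_{1-\mu}$. The sequence $0\to K^t\to K\to tK\to0$ gives an exact sequence of $\cA$-modules
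\[
H^1_\m(K)_{-1-\mu}\longrightarrow H^1_\m(tK)_{1-\mu}\longrightarrow H^2_\m(K^t)_{-1-\mu}.
\]
The module $K^t$ is finitely generated, so the last term has dimension $O(\mu)$.

Suppose $d\ge4$. For large $\mu$ the irreducible module $K[\mu]$ is too big to embed in the last term, so it is a subquotient of the first. The $x_i$ are locally nilpotent on $H^1_\m(K)$. The automorphism $x_i\mapsto y_i$, $y_i\mapsto-x_i$ of $H$ fixes $\cA$ and negates $h$. By (F1), $K[\mu]$ is therefore a composition factor of some $L(\tau)_{\mu+1}$. By \eqref{fis} it is a factor of $\cH_k(\tau)$. One $\tau$ serves for infinitely many $\mu$, and comparing dimensions gives $d(\tau)\ge4$. Proposition~\ref{exist} puts the ray in class (a), a contradiction.
\end{proof}

\subsection{Case (b)}

We show that the rays with $d=2$ correspond to the classes of null data. Fix a null line $\ell$ and a homogeneous invariant $f\in\m$ that does not vanish on $\ell$. Let $H'$ be the algebra generated by $H_\ell$ and $z^{\pm1},\zeta,\partial_z,\partial_\zeta$, with Dunkl operators $y_1',\dots,y_N'$.

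An $H[f^{-1}]$-module $J$ supported on $W\ell$ is the direct sum of its parts supported on the separate lines. The functor $J\mapsto J_\ell$ is an equivalence onto the $H'$-modules on which $\zeta$ and $x'$ are locally nilpotent. Its inverse is $J=\C W\otimes_{W_\ell}J_\ell$, with
\[
y_i=y_i'+\sum_{\alpha\in R_+\setminus R_\ell}\frac{\kappa_\alpha\alpha_i}{\alpha\cdot x}(1-s_\alpha)\quad\text{on }J_\ell .
\]
This is the Bezrukavnikov--Etingof isomorphism \cite[Theorem 3.2]{BE}, whose formulas only require the displayed denominators to be invertible. The elements $h$ of $H$ and $H'$ differ by a constant on $J_\ell$.

The simple conical $J$ with finite-dimensional $J[\mu]$ are exactly those with
\begin{equation}\label{J}
J_\ell=z^\nu\C[z^{\pm1}]\otimes\big(\C[\zeta^{\pm1}]/\C[\zeta]\big)\otimes F
\end{equation}
for a null datum $(\ell,F,\nu)$, where $W_\ell$ fixes the symbol $z^\nu$. To see this, use Kashiwara's lemma to write $J_\ell=(\C[\zeta^{\pm1}]/\C[\zeta])\otimes\ker\zeta$. The operator $\exp(z^{-1}x'^2\partial_\zeta)$ preserves weights and conjugates $\zeta$ into $t/z$. So $\ker\zeta$ and $\ker t$ have weight spaces of equal dimension in $J_\ell$. If this dimension is finite, $z\partial_z$ has an eigenvalue $\nu$ on $\ker\zeta$. The eigenspace $F$ is an $H_\ell$-module, and simplicity gives \eqref{J} with $F$ irreducible. Each weight space of $\ker\zeta$ has dimension $\dim F$. Conversely, \eqref{J} is simple and determines the datum up to equivalence.

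Let $K$ be the simple module of a ray with $d=2$. A tail of $K^t$ has Krull dimension one, so it contains a nonzero vector supported on a null line $\ell$. By simplicity $K$ is supported on $W\ell$. Then $J=K[f^{-1}]$ is simple over $H[f^{-1}]$ and contains $K$, and $J[\mu]=K[\mu]$ for large $\mu$. So the ray determines a class of null data and is determined by it.

Conversely, let $J$ be given by \eqref{J}, and take an irreducible $U\subset J[\mu_0]$ with $\mu_0$ large. Then $(HU)[f^{-1}]=J$. Hence $J[\mu_0+k]=\cP_kU$ for large $k$, and this module is irreducible by Lemma~\ref{step}. By Lemma~\ref{tame} we obtain a ray, whose terms are the irreducible submodules of the $J[\mu]$. Its simple module $K$ is a quotient of $HU$, so $K[f^{-1}]\cong J$. This proves (b).

\subsection{Case (c)}

Any remaining ray is as in Proposition~\ref{lef}. Its first term $K[1]$ is killed by $t$ and $\Delta$. Elements of $H$ of degree at most $n$ map $K[1]$ into the sum of the $\mathfrak{sl}_2$-types of dimension at most $n+1$. This sum has dimension $\sum_{\mu\le n+1}\mu\dim K[\mu]=O(n^3)$. By (F3), the annihilator of $K$ is $I_\tau$ with $d(\tau)\le3$. The support of $K^t$ has dimension two and lies in $WV'\cap\{t=0\}$. Hence $d(\tau)=3$, and $K[1]$ is an $\mathcal F_\tau$-module.

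The algebra $\mathcal F_\tau$ is the space of $\mathrm{SL}_2$-invariants in $H/(I_\tau+Ht+H\Delta)$. The associated graded of this quotient is supported on the pairs $(x,y)\in W(V'\times V')$ with $x^2=x\cdot y=y^2=0$. As $\dim V'=3$, such $x$ and $y$ are proportional. So $\operatorname{gr}\mathcal F_\tau$ is a finitely generated module over $\C[x,y]^{\mathrm{SL}_2}$ on which the generators $x_iy_j-x_jy_i$ are nilpotent. It is therefore finite-dimensional, and there are finitely many first terms. This completes the proof of Theorem~\ref{main}.

\begin{rema}
Class (c) occurs in every dimension $N\ge4$. Take $W$ irreducible of rank $N-3$, with $-1/\kappa$ equal to its Coxeter number. Then $H$ maps onto the Weyl algebra in three variables, and $\cA$ maps onto $U(\mathfrak{so}(3))$. Half-integral spins give irreducible modules of dimension $2\mu$ for all integers $\mu\ge1$. Here no $d(\tau)$ equals $2$, and $d(\tau)=3$ forces $\mu_\tau\in\frac12+\Z$. So for large $\mu$ these modules lie in class (c).
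\end{rema}

\subsection{Unitary representations}

Let $\kappa$ be real. The star operation $x_i^\dagger=y_i$, $w^\dagger=w^{-1}$, $e_i^\dagger=e_i$ restricts to the one used in \cite{DOV}. It fixes $T$ and $\iota$. By induction and restriction, an irreducible $\hO$-module is unitary exactly when its constituents over $\cO$ are.

\begin{prop}\label{sign}
Let $(U,\mu)$ be marked, with $U^+$ nonzero and unitary. Then $\mu$ is real, and the inner product of $U^+$ comes from an invariant Hermitian form on $U$. If $\sigma$ occurs in $U$, then $\mu+\mu_\sigma\ne0$, and the form is definite on the $\sigma$-isotypic part with the sign of $\mu(\mu+\mu_\sigma)$.
\end{prop}
\begin{proof}
As $T^\dagger=T$, $\mu$ is real. Put $\langle b\otimes m,b'\otimes m'\rangle=\langle m,\ep b^\dagger b'\ep m'\rangle$ on $\cB_\mu\ep\otimes_{\ep\cB_\mu\ep}U^+$. The quotient by the radical is $U\otimes\Sp$. By $Cl$-invariance the form is the product of a form on $U$ and the inner product of $\Sp$. Let $u\ne0$ be $\sigma$-isotypic and let $\psi$ run through an orthonormal basis of $\Sp$. By \eqref{T},
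\[
\sum_\psi\|\ep(u\otimes\psi)\|^2=\frac{\mu+\mu_\sigma}{2\mu}\,\dim\Sp\;\langle u,u\rangle .
\]
The vectors $u$ with $\ep(u\otimes\Sp)=0$ form a $W$-stable space killed by all $L_{ij}$. This is a proper submodule, hence zero. So the left side is positive.
\end{proof}

If $|\mu|>\max_\sigma|\mu_\sigma|$, it follows that $U^-$, $U$ and $U^+$ are unitary together. Hence unitarity is constant along this part of a ray. If all $|\gamma_\tau|<\frac12$, the standard modules stay simple on the segment from $0$ to $\kappa$, so their contravariant forms stay positive. For $N\ge4$ and such $\kappa$, all finite-dimensional irreducible representations are therefore unitary.

\section{Explicit realizations in three dimensions}

Let $N=3$, and let $e_1,e_2,e_3$ act on $\Sp=\C^2$ by the Pauli matrices. We regard $\cO$-modules as $\hO$-modules on which $\iota=-\ii e_1e_2e_3$ acts by $1$. The central symmetry $O_{123}=Se_1e_2e_3$ then acts by $\ii\Lambda$. The automorphism $a\mapsto\bar a$ of $\cO$ negates $\Lambda$ and preserves unitarity, so we may again assume $\Lambda\ne\frac12$.

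Let $\widetilde W$ be the group generated by $-1$ and the $G_\alpha$. Form a bipartite graph $Q$ as follows. Its vertices are the irreducible representations $\tau$ of $W$ and the irreducible representations $\rho$ of $\widetilde W$ on which $-1$ acts by $-1$. The number of edges between $\rho$ and $\tau$ is the multiplicity of $\rho$ in $\tau\otimes\Sp$.

The vector $\delta$ of dimensions satisfies $2\delta_i=\sum_{j\sim i}\delta_j$, so every component of $Q$ is an extended Dynkin diagram. For $A_2$ and $A_3$ one gets $\widetilde D_5$ and $\widetilde E_7$. For $B_3$ and $H_3$ one gets two copies of $\widetilde E_7$ and of $\widetilde E_8$, respectively. Put
\[
\lambda_\tau=(\Lambda+\gamma_\tau)\dim\tau,\qquad\lambda_\rho=(\tfrac12-\Lambda)\dim\rho .
\]
Let $\Sigma_\lambda$ be the set of positive real roots $\beta$ of $Q$ with $\lambda\cdot\beta=0$ that are not sums of several such roots.

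For an orientation of $Q$, write $\beta'\hookrightarrow\beta$ if every representation of dimension $\beta$ has a subrepresentation of dimension $\beta'$. This is decided by a finite recursion with the Euler form: for $0\le\beta'\le\beta$ it holds exactly when $\langle\beta'',\beta-\beta'\rangle\ge0$ for all $\beta''\hookrightarrow\beta'$ \cite{Sch}.

\begin{theo}\label{three}
Let $N=3$, let $W$ and $\kappa$ be arbitrary, and let $\Lambda\ne\frac12$.
\begin{itemize}
\item[(i)] The finite-dimensional irreducible $\cO$-modules with $O_{123}=\ii\Lambda$ are in bijection with the $\beta\in\Sigma_\lambda$ other than the simple roots at vertices $\tau$. The module $M_\beta$ restricts to $\bigoplus_\rho\rho^{\oplus\beta_\rho}$ on $\widetilde W$.
\item[(ii)] Let $\kappa$ and $\Lambda$ be real. Orient the edges at $\tau$ towards $\tau$ if $\lambda_\tau>0$, and away from $\tau$ otherwise. Then $M_\beta$ is unitary if and only if $\lambda\cdot\beta'\ge0$ for all $\beta'\hookrightarrow\beta$.
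\end{itemize}
\end{theo}
\begin{proof}
Put $\mu=\Lambda-\frac12$ and $L_1=-\ii L_{23}$, and define $L_2,L_3$ cyclically. Then $T=\frac12+\gamma+\sum L_ke_k$ on $U\otimes\Sp$. The absence of Clifford terms in $T^2$ means
\[
[L_1,L_2]=\ii\{\tfrac12+\gamma,L_3\}\quad\text{and cyclically.}
\]
Together with the action of $W$ on the axial vector $(L_k)$, these relations present $\cA$. Indeed, they reduce every element to a combination of the monomials $L_1^aL_2^bL_3^cw$, whose symbols are independent.

So an $\cA$-module with $\Omega=\mu^2$ is a $W$-module $U$ with a $\widetilde W$-endomorphism $T$ of $U\otimes\Sp$ such that $T^2=\mu^2$ and the partial trace $\operatorname{tr}_\Sp T$ equals $1+2\gamma$. Equivalently, it is a pair of $\widetilde W$-maps $p\colon M\to U\otimes\Sp$ and $q\colon U\otimes\Sp\to M$ with
\begin{equation}\label{pq}
qp=\mu,\qquad\operatorname{tr}_\Sp(pq)=\Lambda+\gamma .
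\end{equation}
Here $M=U^+$, $p$ is the inclusion and $T=2pq-\mu$.

Let $U_\tau$ and $M_\rho$ be the multiplicity spaces. For the edges $a$ between $\rho$ and $\tau$, choose equivariant maps $j_a\colon\rho\to\tau\otimes\Sp$ with $j_a^\dagger j_b=\delta_{ab}/\dim\rho$. By Schur's lemma, $\operatorname{tr}_\Sp(j_aj_b^\dagger)=\delta_{ab}/\dim\tau$. Writing $p=\sum p_a\otimes j_a$ and $q=\sum q_a\otimes j_a^\dagger$ turns \eqref{pq} into
\begin{equation}\label{pre}
\sum_{a\ni\tau}p_aq_a=\lambda_\tau,\qquad-\sum_{a\ni\rho}q_ap_a=\lambda_\rho .
\end{equation}
These are the relations of the deformed preprojective algebra $\Pi^\lambda$ of \cite{CBH}.

The kernel of $W$ on $\operatorname{End}\Sp$ is $W\cap\{\pm1\}$. So the $\tau$ in one component of $Q$ are those with a given character of this subgroup. Reflections have trace zero on the induced representation, which gives $\sum\gamma_\tau\delta_\tau^2=0$ on each component. Also $\sum\delta_\tau^2=\sum\delta_\rho^2$ there. Hence $\lambda\cdot\delta=\frac12\sum\delta_\tau^2\ne0$ on each component, and no imaginary root is orthogonal to $\lambda$.

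In this situation the dimension vector is a bijection from the finite-dimensional simple $\Pi^\lambda$-modules to $\Sigma_\lambda$, and every module with dimension vector in $\Sigma_\lambda$ is simple; see \cite[\S7]{CBH} and \cite[Theorem 1.2]{CB}. Corollary~\ref{bij} now gives (i).

For (ii), put $\eta_\tau=1$ if $\lambda_\tau>0$ and $\eta_\tau=-1$ otherwise. Suppose $M_\beta$ is unitary. For the form of Proposition~\ref{sign} we have $q=\mu p^\dagger$. Change its sign on each $U_\tau$ to make it positive, and write $*$ for the new adjoint. Then $q_a=|\mu|\eta_\tau p_a^*$. Let $z_a$ be $|\mu|^{1/2}p_a$ or $|\mu|^{1/2}p_a^*$, according to the orientation. Then \eqref{pre} reads
\begin{equation}\label{mom}
\sum_{a\text{ into }i}z_az_a^*-\sum_{a\text{ out of }i}z_a^*z_a=\lambda_i\qquad\text{at every vertex }i.
\end{equation}
Conversely, a solution of \eqref{mom} on Hilbert spaces of dimension $\beta$ gives a $\Pi^\lambda$-module of dimension $\beta$, which must be the simple one. Undoing the sign changes makes $T$ self-adjoint and $p$ isometric, so $M_\beta$ is unitary.

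By King's theorem \cite[\S6]{Ki}, \eqref{mom} is solvable exactly when some representation of dimension $\beta$ satisfies $\lambda\cdot\beta'\ge0$ for all its subrepresentations. A general representation has only the subdimensions $\beta'\hookrightarrow\beta$, so this is the stated condition. King treats integral $\lambda$. For real $\lambda$, necessity follows by taking the trace of \eqref{mom} on a subrepresentation. Sufficiency follows by a limit, because the conditions define a rational cone and $\sum_a\operatorname{tr}z_a^*z_a=\sum_\tau\eta_\tau\lambda_\tau\beta_\tau$ stays bounded.
\end{proof}

When all $\lambda_\tau$ have the same sign, the solutions of \eqref{mom} are the locally scalar representations of \cite{KR}.

\begin{rema}
Let $W=\mathrm S_3$. In $\widetilde D_5$ take the path through the sign representation, $\Sp$, the two-dimensional $\tau$ and a one-dimensional $\rho$. The entries of $\lambda$ along it are $\Lambda-3\kappa$, $1-2\Lambda$, $2\Lambda$ and $\frac12-\Lambda$. For $\kappa=\frac12$ they sum to zero. So there is an irreducible representation of dimension three for every $\Lambda\notin\{\pm\frac12,\frac32\}$. This family is missing from the list in \cite{DOV}, where $\Lambda$ takes countably many values for fixed $\kappa$.
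\end{rema}

\section{Conclusion}

The irreducible representations of $\cO$ are organized in chains, and a ray is governed by the growth of its dimensions. Bounded rays come from null lines. Rays of quadratic or faster growth come from Dunkl monogenics. Only linear growth leaves room for anything else, which explains why three dimensions are special.

Two questions remain open for $N\ge4$. The first is to enumerate the finitely many rays of class (c) at the parameters where some $d(\tau)$ equals three. The second is to find a closed unitarity criterion like that of Theorem~\ref{three}.

\end{document}
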